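\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb R}
\newcommand\D{\mathcal D}
\newcommand\Df{\mathcal D_{\mathrm f}}
\newcommand\one{\mathbf 1}
\newcommand\jb[1]{\langle #1\rangle}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}
\title[Sharp estimates for Dirac in Aharonov--Bohm fields]{Sharp dispersive and Strichartz estimates for massive Dirac equations in Aharonov--Bohm magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac equation; Aharonov--Bohm potential; time decay; Strichartz estimates; threshold resonance}
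\subjclass[2020]{35Q41, 42B37}

\begin{abstract}
We consider the massive Dirac equation in an Aharonov--Bohm field, for every noninteger flux and every self-adjoint extension. We determine, up to constants, the norm of the frequency localized propagator between weighted $L^{q'}$ and $L^q$ spaces, for all $2\le q\le\infty$, all frequencies and all times. We then give necessary and sufficient conditions, endpoints included, for the weighted and unweighted Strichartz estimates, both for the full flow and for its singular component. For the distinguished extension, this doubles the exponent of large time $L^q$ decay obtained by Cacciafesta, D'Ancona, Yin and Zhang, and settles the endpoint which they left open.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the exact dispersive behaviour of a massive Dirac particle near an Aharonov--Bohm solenoid. The equation is $i\partial_tu+\D u=0$, $u:\R\times\R^2\to\mathbb C^2$, where
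\[
\D=\begin{pmatrix}-m&\Pi_1-i\Pi_2\\ \Pi_1+i\Pi_2&m\end{pmatrix},\qquad
\Pi_j=i\partial_j+A^j,\qquad A(x)=\alpha\frac{(-x_2,x_1)}{|x|^2},
\]
with $m>0$ and $\alpha\in(0,1)$. The self-adjoint realizations of $\D$ are labelled by $\gamma\in[0,\pi)$, as in \cite{CDYZ}; see Section \ref{sec:pre}. A dilation turns $\D$ into $m$ times the operator with unit mass and the same $\gamma$, so we take $m=1$. We write $\beta=\min\{\alpha,1-\alpha\}$.

Smoothing and generalized Strichartz estimates for the Dirac equation in this field were proved in \cite{CF,CYZ}, and estimates in mixed radial--angular norms for the massive equation in \cite{CDS}. The scalar wave and Klein--Gordon equations were treated in \cite{FZZ,GYZZ}. For the scalar Hamiltonian, the effect of the boundary condition on $L^p$ bounds for wave operators is studied in \cite{DGZ}. For the role of threshold resonances in the planar Dirac equation with a potential, see \cite{EG}.

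The closest work is that of Cacciafesta, D'Ancona, Yin and Zhang \cite{CDYZ}, which follows their study \cite{CDYZ0} of the massless case. They consider the distinguished extension, namely $\gamma=3\pi/4$ for $\alpha\le1/2$ and $\gamma=\pi/2$ for $\alpha>1/2$. At frequency $N$ they prove the decay rate $N^2(1+N|t|)^{-1/2}$ and its $L^q$ version. For $\alpha\ne1/2$ they prove Strichartz estimates for the singular component when $\frac1p+\frac1q<\frac12$ and $q<2/\beta$, and weighted ones when $2/\beta\le q<\infty$ and $p>2/(1-\beta)$. They show that $p\ge2/(1-\beta)$ is necessary and leave the endpoint open.

\medskip
Our results are governed by three exponents:
\[
(\sigma_1,\sigma_2,\rho)=
\begin{cases}
(\alpha,\ 0,\ \alpha),&\gamma=3\pi/4,\\
(0,\ 1-\alpha,\ 1-\alpha),&\gamma=\pi/2,\\
(\alpha,\ 1-\alpha,\ 0),&\text{otherwise}.
\end{cases}
\]
The $j$th spinor component has a singularity of order $\sigma_j$ at the origin. The exponent $\rho$ records a threshold resonance. For $\gamma=3\pi/4$ the spinor $(r^{-\alpha},0)$ solves $\D\psi=-\psi$ and satisfies the boundary condition. For $\gamma=\pi/2$ the same is true of $(0,e^{i\theta}r^{\alpha-1})$ and $\D\psi=\psi$. In these two cases we denote the component and the threshold by $(j_0,\tau_0)=(1,-1)$ and $(2,+1)$, respectively.

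Given $\mu_1,\mu_2\ge0$, put
\[
h_j(x)=\min\{1,|x|\}^{-\sigma_j},\qquad w_j(x)=\min\{1,|x|\}^{\mu_j},\qquad W=\diag(w_1,w_2),
\]
and $W_N(x)=W(Nx)$. The unweighted case is $\mu_1=\mu_2=0$. The relevant condition on the weight is
\begin{equation}\label{W}
|x|^{\mu_j-\sigma_j}\in L^q(\{|x|<1\}),\qquad j=1,2.\tag{W}
\end{equation}

Let $P_0$ project on the spinors $(f_1(r),e^{i\theta}f_2(r))$, and let $P_\perp=I-P_0$. Let $P_c=\one_{\{|E|\ge1\}}(\D)$; it removes at most one bound state, and $P_c=I$ for the distinguished extension. We set $\|f\|_{H^s_A}=\|\jb{\D}^sf\|_{L^2}$. Fix an even smooth $\chi_1$ with values in $[0,1]$, supported in $[-4,4]$ and equal to $1$ on $[-2,2]$. For $N=2,4,8,\dots$ let $\chi_N(E)=\chi_1(E/N)-\chi_1(2E/N)$. Finally, for dyadic $N\ge1$,
\[
U_N(t)=e^{it\D}\chi_N(\D)P_c,\qquad
\delta_N(t)=N^2(1+N|t|)^{-\frac12}(1+|t|/N)^{-\frac12}.
\]
Implicit constants may depend on $\alpha,\gamma,\chi_1$ and the exponents, but never on $N$ or $t$.

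\begin{theorem}[Sharp time decay]\label{thm:decay}
Let $\alpha\in(0,1)$ and $\gamma\in[0,\pi)$.

{\rm(i)} The kernel of $U_N(t)P_\perp$ is $O(\delta_N(t))$. The entries of the kernel of $U_N(t)$ satisfy
\begin{equation}\label{pointwise}
|K_N^{jl}(t;x,y)|\lesssim\delta_N(t)\,h_j(Nx)h_l(Ny)\cdot
\begin{cases}1,&N\ge2,\\[1mm]
1+\Big(\dfrac{\jb t}{\jb x\jb y}\Big)^{\rho},&N=1.\end{cases}
\end{equation}

{\rm(ii)} Let $2\le q\le\infty$. If \eqref{W} holds, we have the two-sided bound
\begin{equation}\label{twosided}
\|W_NU_N(t)W_N\|_{L^{q'}\to L^q}\simeq
\begin{cases}
\jb t^{\rho-1},&N=1,\ \rho>\frac2q,\\
\jb t^{\rho-1}\log^\rho(2+|t|),&N=1,\ \rho=\frac2q>0,\\
\delta_N(t)^{1-\frac2q},&\text{otherwise}.
\end{cases}
\end{equation}
If \eqref{W} fails, this norm is infinite for all $N$ and $t$.
\end{theorem}

\begin{remark}\label{rem:compare}
The proof of the upper bounds also applies to $U_N(t)P_0$, and to any cutoffs with the same supports and derivative bounds as $\chi_N$. It therefore gives all of \cite[Theorem 1.1]{CDYZ}, with the following gains. The unweighted large time rate $|t|^{-\frac12(1-2/q)}$ becomes $|t|^{-(1-2/q)}$. The weighted $L^\infty$ rate $|t|^{-1/2}$ becomes $|t|^{-1}$ for $N\ge2$, and $|t|^{-(1-\beta)}$ for $N=1$. In the regular sector we bound the kernel itself, so no spectral projection of the data appears on the right side.

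For $\gamma\notin\{\pi/2,3\pi/4\}$ the weighted flow decays at the free rate $|t|^{-1}$. Thus the distinguished extension has the mildest singularity at the origin, but slower weighted decay than a generic extension.
\end{remark}

We turn to spacetime estimates. In the next two theorems $2\le p,q\le\infty$ and $s\in\R$.

\begin{theorem}[Strichartz estimates for the full flow]\label{thm:full}
Let $\alpha\in(0,1)$ and $\gamma\in[0,\pi)$. The estimate
\begin{equation}\label{strfull}
\|We^{it\D}P_cf\|_{L^p_t(\R;L^q_x)}\lesssim\|f\|_{H^s_A}
\end{equation}
holds if and only if \eqref{W} holds and the following three conditions are met:
\begin{enumerate}
\item[(a)] $\frac2p+\max\{\frac2q,\rho\}\le1$;
\item[(b)] $(\frac2p,\frac2q)\ne(1-\rho,\rho)$;
\item[(c)] $s\ge s(p,q):=\max\{1-\frac1p-\frac2q,\ \frac12+\frac1p-\frac1q\}$, with strict inequality when $(p,q)$ is $(4,\infty)$ or $(\infty,\infty)$.
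\end{enumerate}
\end{theorem}

The singular component needs less regularity. To state this, put
\[
\epsilon=\tfrac12-\tfrac1p-\tfrac1q,\qquad \mu=\min\{\mu_1,\mu_2\},\qquad
s_0=\tfrac12-\tfrac1q+\max\{\epsilon-\mu,0\}.
\]

\begin{theorem}[Strichartz estimates for the singular component]\label{thm:sing}
Let $\alpha\in(0,1)$ and $\gamma\in[0,\pi)$. The estimate
\begin{equation}\label{strsing}
\|We^{it\D}P_cP_0f\|_{L^p_t(\R;L^q_x)}\lesssim\|f\|_{H^s_A}
\end{equation}
holds if and only if \eqref{W} and {\rm(a)} hold, {\rm(b)} holds in case $\rho>0$, and $s\ge s_0$, with strict inequality in the following cases:
\begin{enumerate}
\item[(E1)] $p<\infty$ and $\epsilon\in\{0,\mu\}$;
\item[(E2)] $q=\infty$ and $\epsilon\le\mu$;
\item[(E3)] $p=q=\infty$, $\rho>0$ and $\mu_{j_0}=\mu=\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}[The threshold endpoint]
For the distinguished extension, $\rho=\beta$. The endpoint $p=2/(1-\beta)$ of \cite[Remark 1.3]{CDYZ} is therefore admissible for $q>2/\beta$, while for $q=2/\beta$ it fails for every $W$ and $s$. The weights in \cite{CDYZ} have $\mu=0$, so that $s_0=1-\frac1p-\frac2q$. Hence Theorem \ref{thm:sing} contains \cite[Theorems 1.3 and 1.4]{CDYZ} and shows that their regularity is optimal. It adds the flux $\alpha=1/2$, the line $\frac1p+\frac1q=\frac12$, the exponent $q=\infty$ and all the other extensions. The loss on the line $\epsilon=0$ has a counterpart for radial Klein--Gordon waves \cite{GNW}.
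\end{remark}

{\bf Plan of the paper.}
Section \ref{sec:pre} gives the eigenfunction expansion for a general extension, and writes the regular part of the kernel as an average of free kernels. Section \ref{sec:disp} proves Theorem \ref{thm:decay}; the lower bounds come from the resonance and from moving the data away from the solenoid. Section \ref{sec:str} proves Theorems \ref{thm:full} and \ref{thm:sing}.

\section{Self-adjoint extensions, spectral theory and the propagator}\label{sec:pre}

\subsection{Extensions and generalized eigenfunctions}

Let $\Phi_k(\theta)=(2\pi)^{-1/2}\diag(e^{ik\theta},e^{i(k+1)\theta})$. On spinors $\Phi_k(\theta)f(r)$ the operator acts as
\[
d_k=\begin{pmatrix}-1&i(\partial_r+\frac{k+1-\alpha}r)\\ i(\partial_r+\frac{\alpha-k}r)&1\end{pmatrix}.
\]
We use the following facts from \cite[Theorem 2.1 and Section 2.2]{CDYZ}; see also \cite{Ger}. For $k\ne0$, $d_k$ is essentially self-adjoint. The extension of $d_0$ with parameter $\gamma$ requires $\lim_{r\to0}(r^\alpha f_1,r^{1-\alpha}f_2)$ to be a multiple of the same limit for
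\[
\big(\cos\gamma\,K_\alpha(\sqrt2r),\ i\sin(\gamma+\tfrac\pi4)K_{1-\alpha}(\sqrt2r)\big).
\]
The spectrum of $\D$ in $(-1,1)$ consists of at most one eigenvalue.

For $\xi>0$ and $\tau=\pm1$, put $\omega=\jb\xi$, $E=\tau\omega$, and
\[
e_1=\sqrt{\frac{\omega-\tau}{2\omega}},\qquad e_2=\tau\sqrt{\frac{\omega+\tau}{2\omega}},\qquad\text{so that}\quad e_1e_2=\frac\xi{2E}.
\]
Let $(a_1,a_2)$ be the positive multiple of
\begin{equation}\label{a12}
\big(e_2\,(\xi/\sqrt2)^\alpha\cos\gamma,\ \ e_1\,(\xi/\sqrt2)^{1-\alpha}\sin(\gamma+\tfrac\pi4)\big)
\end{equation}
for which $|a_1e^{i\pi\alpha}+a_2|=1$. Then $a_1^2+a_2^2\simeq1$, and $a_j=0$ exactly when $\sigma_j=0$. With all Bessel functions evaluated at $\xi r$, define
\[
\Psi_k^\tau=\binom{e_1J_{k-\alpha}}{-ie_2J_{k+1-\alpha}}\quad(k\ge1),\qquad
\Psi_k^\tau=\binom{e_1J_{\alpha-k}}{ie_2J_{\alpha-k-1}}\quad(k\le-1),
\]
\begin{equation}\label{Psi0}
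\Psi_0^\tau=\binom{e_1(a_1J_{-\alpha}+a_2J_\alpha)}{ie_2(a_2J_{\alpha-1}-a_1J_{1-\alpha})}.
\end{equation}
The Bessel recurrences give $d_k\Psi_k^\tau=E\Psi_k^\tau$. The leading terms of $J_{-\alpha}$ and $J_{\alpha-1}$ at zero show that \eqref{a12} is precisely the boundary condition.

\begin{proposition}\label{prop:spec}
For each $k$, the map $\mathcal F_kf(\tau,\xi)=\int_0^\infty\Psi_k^\tau(\xi,r)^*f(r)\,r\,dr$ is unitary from the range of $P_c$ in $L^2(r\,dr)^2$ onto $L^2(\{\pm1\}\times\R_+,\xi\,d\xi)$. It turns $d_k$ into multiplication by $\tau\omega$.
\end{proposition}

\begin{proof}
For $k\ne0$ this is \cite[Proposition 2.1]{CDYZ} in the variable $\xi$. Its proof in these channels only uses Hankel transforms of positive order, and applies to all $\alpha\in(0,1)$.

Let $k=0$. Conjugation by $\diag(1,i)$ makes $d_0$ a real system, with Wronskian $[f,g]=r(f_1g_2-f_2g_1)$. With $H_\nu=H_\nu^{(1)}$, the identity $H_{-\nu}=e^{i\pi\nu}H_\nu$ gives
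\begin{equation}\label{hankel}
\Psi_0^\tau=\diag(1,i)\re\mathsf h,\qquad
\mathsf h=(a_1e^{i\pi\alpha}+a_2)\binom{e_1H_\alpha(\xi r)}{e_2H_{\alpha-1}(\xi r)}.
\end{equation}
Since $J_\alpha(z)Y_{\alpha-1}(z)-J_{\alpha-1}(z)Y_\alpha(z)=2/(\pi z)$, we have
\[
[\re\mathsf h,\im\mathsf h]=\frac{2e_1e_2}{\pi\xi}=\frac1{\pi E}\neq0 .
\]
For $\im E>0$, the solution which decays at infinity is $\big(H_\alpha(\xi r),\frac\xi{E-1}H_{\alpha-1}(\xi r)\big)$, where $\xi^2=E^2-1$ and $\im\xi>0$. Its boundary value is a multiple of $\mathsf h$ for $E>1$, and of $\overline{\mathsf h}$ for $E<-1$. So the resolvent kernel extends continuously to these half lines. Up to sign and complex conjugation, its value for $r<r'$ is $\re\mathsf h(r)\,\mathsf h(r')^T/[\re\mathsf h,\mathsf h]$.

By Stone's formula, the spectral measure on $|E|>1$ is absolutely continuous, with kernel
\[
\re\mathsf h(r)\re\mathsf h(r')^T\,|E|\,dE,\qquad |E|\,|dE|=\xi\,d\xi ;
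\]
the sign is fixed by positivity. At $E=\pm1$ the solutions are combinations of $r^{\pm\alpha}$ and $r^{\pm(1-\alpha)}$, so the thresholds are not eigenvalues. Thus $\mathcal F_0$ is an isometry which intertwines the functional calculi. Its range is closed and invariant under bounded multipliers, so it is the $L^2$ space of a measurable subset. For each $(\tau,\xi)$ there is $f\in C_c^\infty$ whose transform is continuous and nonzero at that point. Hence the subset has full measure.
\end{proof}

\subsection{Representation of the propagator}

Let $x,y$ have polar coordinates $(r,\theta)$, $(r',\theta')$. For bounded, compactly supported $F$, the kernel of $F(\D)P_c$ is
\begin{equation}\label{kernel}
\sum_{\tau=\pm1}\int_0^\infty F(\tau\omega)\sum_{k\in\mathbb Z}\mathcal E_k^\tau\ \xi\,d\xi,\qquad
\mathcal E_k^\tau=\Phi_k(\theta)\Psi_k^\tau(\xi,r)\Psi_k^\tau(\xi,r')^*\Phi_k(\theta')^* .
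\end{equation}
The sum over $k\ne0$ converges locally uniformly, and we now compute it. For the diagonal entries the argument is the splitting into geometric and diffractive parts used in \cite{FZZ,GYZZ}. The new point is that it extends to the off diagonal entries.

\begin{proposition}\label{prop:average}
Fix $j,l\in\{1,2\}$ and $x,y\ne0$ with $\phi:=\theta-\theta'\in(-\pi,\pi)$. There is a complex measure $\mathfrak m$ on $[0,\infty)$, independent of $\xi$ and $\tau$ and of total variation at most $C_\alpha$, such that
\[
\sum_{k\ne0}(\mathcal E_k^\tau)_{jl}=e_je_l\int J_{|j-l|}(\xi\varrho)\,d\mathfrak m(\varrho).
\]
\end{proposition}

\begin{proof}
Put $X=\xi r$, $Y=\xi r'$, and
\[
Z(\psi)^2=X^2+Y^2-2XY\cos\psi,\qquad \widetilde Z(s)^2=X^2+Y^2+2XY\cosh s .
\]
For $\nu>0$ we have the classical formula
\begin{equation}\label{DF}
J_\nu(X)J_\nu(Y)=\frac1{2\pi}\int_{-\pi}^\pi J_0(Z)e^{-i\nu\psi}d\psi-\frac{\sin\pi\nu}\pi\int_0^\infty J_0(\widetilde Z)e^{-\nu s}ds .
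\end{equation}
To check it, integrate both sides against $e^{-t\xi^2}\xi\,d\xi$. The left side gives $\frac1{2t}e^{-(r^2+r'^2)/4t}I_\nu(rr'/2t)$ by Weber's integral. The right side gives the same function by Schl\"afli's formula for $I_\nu$; see \cite[\S13.31, \S6.22]{Wat}. Uniqueness of the Laplace transform gives \eqref{DF}.

The right side of \eqref{DF} equals $\frac1{2\pi}\int J_0(Z)e^{-i\nu\psi}d\psi$ along the polygonal path through $-\pi-i\infty,-\pi,\pi,\pi-i\infty$. Let $\nu>1$, apply $\nu/X-\partial_X$, and remove the factor $\nu$ by integrating by parts. Since
\[
\Big(-\frac iX\partial_\psi-\partial_X\Big)J_0(Z)=J_1(Z)\frac{X-Ye^{-i\psi}}Z,
\]
we obtain
\begin{equation}\label{DF1}
\begin{split}
J_{\nu+1}(X)J_\nu(Y)={}&\frac1{2\pi}\int_{-\pi}^\pi J_1(Z)\frac{X-Ye^{-i\psi}}Ze^{-i\nu\psi}d\psi\\
&-\frac{\sin\pi\nu}\pi\int_0^\infty J_1(\widetilde Z)\frac{X+Ye^{-s}}{\widetilde Z}e^{-\nu s}ds .
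\end{split}
\end{equation}
By analyticity in $\nu$, this holds for all $\nu>0$.

By symmetry it suffices to treat $jl=11,22,21$. Let $n=|j-l|$. Apply \eqref{DF} or \eqref{DF1}; for $k\le-1$, first exchange $X$ with $Y$ and $\psi$ with $-\psi$. Up to a unimodular factor independent of $k,\xi,\tau$, the quantity $2\pi(\mathcal E_k^\tau)_{jl}/(e_je_l)$ equals $e^{ik\phi}$ times
\[
\frac1{2\pi}\int_{-\pi}^\pi J_n(Z)g(\psi)e^{i(\alpha-k)\psi}d\psi
+(-1)^k\sgn k\,\frac{\sin\pi\alpha}\pi\int_0^\infty J_n(\widetilde Z)\,b_{\sgn k}(s)e^{-|k|s}ds,
\]
where
\[
\begin{array}{c|ccc}
jl&g&b_+&b_-\\ \hline
11&1&e^{\alpha s}&e^{-\alpha s}\\
22&e^{-i\psi}&-e^{(\alpha-1)s}&-e^{(1-\alpha)s}\\
21&(X-Ye^{-i\psi})/Z&e^{\alpha s}(X+Ye^{-s})/\widetilde Z&e^{(1-\alpha)s}(Y+Xe^{-s})/\widetilde Z
\end{array}
\]
These functions do not depend on $\xi$, and $|g|=1$.

The function $G=J_n(Z)ge^{i\alpha\psi}$ is smooth on $[-\pi,\pi]$. By Fourier inversion, the first terms sum over $k\ne0$ to $G(\phi)-\frac1{2\pi}\int G$. This corresponds to a measure of variation at most $2$.

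With $z=-e^{i\phi}\neq1$, the second terms sum by dominated convergence to
\[
\frac{\sin\pi\alpha}\pi\int_0^\infty J_n(\widetilde Z)B(s)\,ds,\qquad
B=b_+\frac z{e^s-z}-b_-\frac{\bar z}{e^s-\bar z}.
\]
The two quotients by $\widetilde Z$ in the table lie in $[e^{-3s/2},1]$. Hence $|B|\lesssim e^{-\beta s}$ for $s\ge1$. For $s\le1$, the functions $b_\pm$ have the same value at $0$ and differ from it by $O(s)$. Since $|e^s-z|^2\ge s^2+(\im z)^2$, this gives
\[
|B(s)|\lesssim1+\Big|\im\frac z{e^s-z}\Big|\lesssim1+\frac{|\im z|}{s^2+(\im z)^2}.
\]
Therefore $\|B\|_{L^1}\le C_\alpha$.
\end{proof}

\section{Localized dispersive estimates}\label{sec:disp}

\subsection{Estimates on one momentum shell}

Fix $\lambda>0$. A function $f$ on $[\lambda/4,4\lambda]$ will be called a \emph{wave of radius $r\ge0$ and size $A$} if
\[
f=e^{ir\xi}f_++e^{-ir\xi}f_-,\qquad |\partial_\xi^nf_\pm|\le C_nA\lambda^{-n}\quad(n\ge0).
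\]
The power series and the Hankel asymptotics show that $J_\nu(\xi r)$ is such a wave, of size $(\lambda r)^\nu$ if $\lambda r\le1$ and $(\lambda r)^{-1/2}$ if $\lambda r>1$. We abbreviate $\Psi_j=(\Psi_0^\tau)_j$.

\begin{lemma}\label{lem:size}
The function $\Psi_j(\cdot,r)$ is a wave of radius $r$. Its size is $(\lambda r)^{-1/2}$ if $\lambda r>1$, and $h_j(\lambda r)$ if $\lambda r\le1$. If $\lambda r\le1$ and $\lambda\le8$, one may also take the size
\begin{equation}\label{lowsize}
h_j(r)(\lambda\jb r)^{-\rho}\quad\text{when }\rho>0,\qquad
h_j(r)(\lambda\jb r)^{\beta}\quad\text{when }\rho=0 .
\end{equation}
\end{lemma}

\begin{proof}
Each $b\in\{e_1,e_2,a_1,a_2\}$ is bounded and satisfies $|(\xi\partial_\xi)^nb|\lesssim|b|$. For $a_1,a_2$ this holds because the normalizing quadratic form is positive definite. The first two sizes now follow from \eqref{Psi0}. When $\rho>0$, the bound \eqref{lowsize} follows from $h_j(\lambda r)\lesssim h_j(r)(\lambda\jb r)^{-\rho}$.

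When $\rho=0$, both entries of \eqref{a12} are nonzero, so
\[
|e_1a_1|\lesssim\min\{|e_1|,|e_2|\xi^{2\alpha-1}\},\qquad
|e_2a_2|\lesssim\min\{|e_2|,|e_1|\xi^{1-2\alpha}\}.
\]
For $\xi\lesssim1$, one of $e_1,e_2$ is $O(\xi)$. Hence $|e_1a_1|\lesssim\xi^{\alpha+\beta}$ and $|e_2a_2|\lesssim\xi^{1-\alpha+\beta}$. Thus $\Psi_j$ has size $\lambda^\beta r^{-\sigma_j}+(\lambda r)^\beta$, which gives \eqref{lowsize}.
\end{proof}

The next lemma refines \cite[Lemma 3.2]{CDYZ}. It uses the curvature of $\omega$, and it records which shells can contain a stationary point.

\begin{lemma}\label{lem:shell}
Let $f,f'$ be waves of radii $r\le r'$ and sizes $A,A'$. Let $\eta$ range over a bounded set of smooth functions supported in $[1/4,4]$, and put $T=\lambda^2|t|/\jb\lambda$. For every $M$,
\begin{multline*}
\Big|\int e^{\pm it\omega}ff'\eta(\xi/\lambda)\,\xi\,d\xi\Big|\\
\lesssim\lambda^2AA'\sum_{\varrho=r'\pm r}\Big[(1+T+\lambda\varrho)^{-M}+\one_{S}\,\big(1+T\jb\lambda^{-2}\big)^{-1/2}\Big].
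\end{multline*}
Here $S$ is the condition that $T\ge4C_0$ and $T/C_0\le\lambda\varrho\le C_0T$, for an absolute constant $C_0$. Under $S$ we have $\lambda r'\ge\max\{2,T/(2C_0)\}$. If also $\lambda r\le1$, then $\lambda r'\simeq T$.
\end{lemma}

\begin{proof}
After the substitution $\xi=\lambda\zeta$, the phases are $\pm t\omega(\lambda\zeta)\pm\lambda\varrho\zeta$. The first term has first derivative of size $\simeq T$, second derivative of size $\simeq T\jb\lambda^{-2}$, and all higher derivatives $O(T)$.

If $\lambda\varrho\notin[T/C_0,C_0T]$ with $C_0$ large, the derivative of the phase has size $\gtrsim T+\lambda\varrho$, and we integrate by parts. Otherwise we use the trivial bound when $T<4C_0$, and van der Corput's lemma when $T\ge4C_0$. The last assertions follow from $|\varrho-r'|=r\le r'$ and $\lambda\varrho\ge4$.
\end{proof}

We call the two terms in the bracket \emph{nonstationary} and \emph{stationary}. From now on $\eta\ge0$ is a fixed smooth function supported in $[1/2,2]$, with $\sum_{\lambda\in2^{\mathbb Z}}\eta(\xi/\lambda)=1$ for $\xi>0$.

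\subsection{Kernel bounds: proof of Theorem \ref{thm:decay}(i)}

\emph{The singular sector.} We estimate the term $k=0$ of \eqref{kernel}. By symmetry, assume $r\le r'$.

Let $N\ge2$. Then only the shell $\lambda=N$ occurs, and $T\simeq N|t|$. The nonstationary terms are $O(N^2h_j(Nr)h_l(Nr')\jb T^{-1})$, and $N^2\jb T^{-1}\lesssim\delta_N(t)$. In the stationary terms $A'\lesssim T^{-1/2}$, so they are $O(\delta_N(t)h_j(Nr))$. This is the required bound.

Let $N=1$. We sum over dyadic $\lambda\le8$, with $T\simeq\lambda^2|t|$. For each $\varrho$, condition $S$ forces $\lambda\simeq\varrho/|t|$ and $|t|\gtrsim1$. Thus only $O(1)$ shells have a stationary term.

Consider the shells with $\lambda r>1$. Here $AA'\le1$, so the nonstationary terms sum to at most
\[
\sum_{\lambda\le8}\lambda^2\jb{\lambda^2t}^{-2}\lesssim\jb t^{-1}.
\]
Each stationary term is $O(\lambda^2T^{-1/2}T^{-1/2})=O(\jb t^{-1})$.

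Consider the shells with $\lambda r\le1$. Here $1+\lambda\varrho\simeq\jb{\lambda r'}$. For every value of $\rho$, Lemma \ref{lem:size} gives
\[
A\lesssim h_j(r)(\lambda\jb r)^{-\rho},\qquad A'\jb{\lambda r'}^{-1}\lesssim h_l(r')(\lambda\jb{r'})^{-\rho}.
\]
Since $\rho<1$, the nonstationary terms sum to at most
\[
\frac{h_j(r)h_l(r')}{(\jb r\jb{r'})^\rho}\sum_{\lambda\le8}\lambda^{2-2\rho}\jb{\lambda^2t}^{-2}
\lesssim h_j(r)h_l(r')\frac{\jb t^{\rho-1}}{(\jb r\jb{r'})^\rho}.
\]
In a stationary term we have $\lambda\simeq\jb{r'}/\jb t$. That term is $O(\jb t^{-1}A)$, so it obeys the same bound. As $\delta_1(t)\simeq\jb t^{-1}$, this proves \eqref{pointwise} for $U_N(t)P_0$.

\emph{The regular sector.} By \eqref{kernel} and Proposition \ref{prop:average}, it suffices to show that, uniformly in $\varrho\ge0$,
\[
\Big|\int_0^\infty e^{it\tau\omega}\chi_N(\omega)\,e_je_l\,J_{|j-l|}(\xi\varrho)\,\xi\,d\xi\Big|\lesssim\delta_N(t).
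\]
The factor $e_je_l$ is a wave of radius $0$ and size $1$. The Bessel factor is a wave of radius $\varrho$ and size $\jb{\lambda\varrho}^{-1/2}$. So the computation above applies, with $h_j=h_l=1$ and $\rho=0$. The directions with $\theta-\theta'=\pi$ follow by continuity. \qed

\subsection{Upper bounds in Theorem \ref{thm:decay}(ii)}

We first isolate the spatial decomposition used in \cite[Lemma 3.5]{CDYZ}.

\begin{lemma}\label{lem:four}
Assume \eqref{W}, and let $0<\delta\lesssim1$. Suppose that $\|K\|_{L^2\to L^2}\lesssim1$ and that
\begin{gather*}
|K^{jl}(x,y)|\lesssim\delta\,h_j(x)h_l(y),\\
\|K^{jl}(x,\cdot)\|_{L^2}\lesssim h_j(x),\qquad \|K^{jl}(\cdot,y)\|_{L^2}\lesssim h_l(y).
\end{gather*}
Then $\|WKW\|_{L^{q'}\to L^q}\lesssim\delta^{1-2/q}$.
\end{lemma}

\begin{proof}
Let $B$ be the unit disc. We have $w_jh_j\in L^q(B)$, and $w_j=h_j=1$ on $B^c$. The part on $B\times B$ has norm $O(\delta)$ by H\"older's inequality. For the part on $B^c\times B^c$, interpolate the $L^1\to L^\infty$ and $L^2\to L^2$ bounds. For the part on $B\times B^c$, use $\|K^{jl}(x,\cdot)\|_{L^q(B^c)}\lesssim\delta^{1-2/q}h_j(x)$ and H\"older's inequality. The last part is symmetric.
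\end{proof}

By Proposition \ref{prop:spec}, $\|K_N^{jl}(t;x,\cdot)\|_{L^2}^2$ is at most the $jj$ entry, at $(x,x)$, of the kernel of $\chi_N^2(\D)P_c$. By \eqref{pointwise} at $t=0$, this entry is $O(N^2h_j(Nx)^2)$. The analogous bound holds in the other variable.

If $N\ge2$ or $\rho=0$, apply Lemma \ref{lem:four} to $N^{-2}K_N(t;x/N,y/N)$, with $\delta=N^{-2}\delta_N(t)$. Scaling back gives the bound $\delta_N(t)^{1-2/q}$.

Now let $N=1$ and $\rho>0$. Write $K_1=K'+K''$, where $K'$ is the restriction of the kernel to $\jb x\jb y\le\jb t$. Put $G=\jb x^{-\rho}\max_jw_jh_j$. On that region, the entries of $WK'W$ are $O(\jb t^{\rho-1}G(x)G(y))$. Moreover,
\[
\|G\|_{L^q(2^n\le\jb x<2^{n+1})}\lesssim2^{n(2/q-\rho)},\qquad n\ge0 .
\]
If $\rho\ge2/q$, H\"older's inequality bounds the norm of $WK'W$ by $\jb t^{\rho-1}\|G\|^2_{L^q(|x|\le\jb t)}$. This gives the first two lines of \eqref{twosided}.

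If $\rho<2/q$, consider the matrix with entries $2^{(n+n')(2/q-\rho)}\one_{\{2^{n+n'}\le\jb t\}}$. Its row and column sums are $O(\jb t^{2/q-\rho})$. By Schur's test it obeys this bound on $\ell^2$, and hence from $\ell^{q'}$ to $\ell^q$. So $WK'W$ has norm $O(\jb t^{-(1-2/q)})$.

The last case includes $q=2$ and $W=I$, because $\sigma_j,\rho<1$. Therefore $K'$, and with it $K''$, is uniformly bounded on $L^2$. Lemma \ref{lem:four} now applies to $K''$ with $\delta=\jb t^{-1}$. This completes the proof of the upper bounds. \qed

\subsection{Optimality}

\emph{Necessity of \eqref{W}.} Suppose that \eqref{W} fails for the index $j$; then $\sigma_j>0$. For bounded $\xi$ and $r\le1$, we have $\Psi_j=\ell_\tau(\xi)r^{-\sigma_j}+O(1)$, where $0<|\ell_\tau(\xi)|\lesssim\xi^{-\sigma_j}$. Hence, for $f\in L^2$ in the range of $P_0$,
\begin{equation}\label{singularity}
|(U_N(t)f)_j(x)|=|\mathcal L_t(f)|\,|x|^{-\sigma_j}+O(1)\qquad(x\to0).
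\end{equation}
By Proposition \ref{prop:spec}, $\mathcal L_t$ is a nonzero bounded functional, continuous in $t$. Choose $f\in C_c^\infty(\R^2\setminus\{0\})$ in the range of $P_0$ with $\mathcal L_t(f)\ne0$. Then $W_N^{-1}f\in L^{q'}$, but $W_NU_N(t)f\notin L^q$.

\medskip
\emph{Comparison with the free flow.} Let $\Df$ be the free operator, with $A=0$.

\begin{lemma}\label{lem:transfer}
We have $\|e^{it\Df}\chi_N(\Df)\|_{L^{q'}\to L^q}\le\|W_NU_N(t)W_N\|_{L^{q'}\to L^q}$. If \eqref{strfull} holds, then $\|e^{it\Df}f\|_{L^p_tL^q_x}\lesssim\|f\|_{H^s}$ whenever $\hat f\in L^2$ has compact support.
\end{lemma}

\begin{proof}
Put $G_Rf(x)=e^{i\alpha\theta}f(x_1-R,x_2)$, with $\theta\in(-\pi,\pi]$. This is an isometry of every $L^q$. If $f\in C_c^\infty$ and $R$ is large, then $G_R^{-1}\D G_Rf=\Df f$. Since $C_c^\infty$ is a core for $\Df$, we have $G_R^{-1}\D G_R\to\Df$ in the strong resolvent sense as $R\to\infty$. Hence $G_R^{-1}F(\D)G_R\to F(\Df)$ strongly, for every bounded continuous $F$ \cite[Theorems VIII.20 and VIII.25]{RS}.

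The projection $P_c$ is of the form $F(\D)$, with $F$ continuous and $F(\Df)=I$. Also $G_R^{-1}W_NG_R\to I$ strongly. The $L^q$ norm is lower semicontinuous under $L^2$ convergence, so the first claim follows. For the second, apply \eqref{strfull} to $F(\D)G_Rf$, where $F\in C_c(\R)$ and $F(\Df)f=f$. Then let $R\to\infty$ and use Fatou's lemma in $t$.
\end{proof}

We now use Knapp's example. For $\xi\in\R^2$, the vector
\[
\mathbf n(\xi)=\frac{(-\xi_1+i\xi_2,\ \omega+1)}{\sqrt{2\omega(\omega+1)}}
\]
is a unit eigenvector of the symbol of $\Df$, with eigenvalue $\omega=\jb\xi$. It is a symbol of order zero, and its second component lies in $[2^{-1/2},1]$.

Given $t_0\ge0$, let $Q$ be the rectangle centred at $(\sqrt{4N^2-1},0)$ with sides
\[
cN(1+t_0/N)^{-1/2}\quad\text{and}\quad cN(1+Nt_0)^{-1/2},
\]
where $c$ is small. Then $|Q|\simeq\delta_N(t_0)$, and $\chi_N(\omega)\ge\frac12$ on $Q$. On $Q$ we also have
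\[
|\partial_1^2\omega|\lesssim\frac{1+\xi_2^2}{N^3},\qquad |\partial_1\partial_2\omega|\lesssim\frac{|\xi_2|}{N^2},\qquad |\partial_2^2\omega|\lesssim\frac1N .
\]
So for $|t|\le t_0$, the function $t\omega$ is affine on $Q$ up to an error $O(c^2)$.

Let $\hat f$ be $\mathbf n$ times a nonnegative bump function adapted to $Q$. The second components of $e^{it\Df}f$ and $e^{it\Df}\chi_N(\Df)f$ then have modulus $\gtrsim|Q|$ on a rectangle of area $\simeq|Q|^{-1}$. Consequently, for $|t|\le t_0$,
\begin{equation}\label{knapp}
\begin{gathered}
\|e^{it\Df}f\|_{L^q},\ \|e^{it\Df}\chi_N(\Df)f\|_{L^q}\gtrsim|Q|^{1-1/q},\\
\|f\|_{L^{q'}}\lesssim|Q|^{1/q},\qquad \|f\|_{H^s}\simeq N^s|Q|^{1/2}.
\end{gathered}
\end{equation}
Taking $t_0=|t|$, Lemma \ref{lem:transfer} gives the lower bound $\delta_N(t)^{1-2/q}$ in all cases.

\medskip
\emph{The resonance.} It remains to treat $N=1$, $\rho>0$, $\rho\ge2/q$ and large $|t|$. By taking adjoints we may assume $t>0$. The $j_0j_0$ entry of the radial kernel of $U_1(t)P_0$ is
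\[
k(t;r,r')=\sum_\pm\int_0^\infty e^{\pm i\tau_0t\omega}\,\frac{\omega\pm1}{2\omega}\,\chi_1(\omega)J_{-\rho}(\xi r)J_{-\rho}(\xi r')\,\xi\,d\xi .
\]
Substitute $\xi=\zeta/\sqrt t$, $r=v\sqrt t$, $r'=v'\sqrt t$, with $0<v,v'\le1$. Let $\tilde J(z)=z^\rho J_{-\rho}(z)$, which is entire.

Split $t(vv')^\rho e^{-i\tau_0t}k$ into dyadic pieces $\zeta\simeq\Lambda$. In Lemma \ref{lem:shell} we have $T\simeq\Lambda^2$ and $\lambda\varrho\le2\Lambda$, so there is no stationary term for large $\Lambda$. The pieces are thus $O(\Lambda^{2-2\rho}\jb\Lambda^{-M})$, uniformly in $t\ge1$, $v$ and $v'$. Each piece converges uniformly as $t\to\infty$. Hence $t(vv')^\rho e^{-i\tau_0t}k$ converges uniformly to
\[
L(v,v')=\sum_{\Lambda\in2^{\mathbb Z}}\int_0^\infty e^{i\tau_0\zeta^2/2}\,\eta(\zeta/\Lambda)\,\tilde J(v\zeta)\tilde J(v'\zeta)\,\zeta^{1-2\rho}d\zeta .
\]
The function $L$ is continuous on $[0,1]^2$, and
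\[
L(0,0)=\tilde J(0)^2\,2^{-\rho}\,\Gamma(1-\rho)\,e^{i\tau_0\pi(1-\rho)/2}\ne0 .
\]
So for small $c$ and large $t$, a fixed unimodular multiple of $e^{-i\tau_0t}k$ has real part $\gtrsim t^{\rho-1}(rr')^{-\rho}$ for $r,r'\le c\sqrt t$.

Test the operator on spinors in the range of $P_0$ whose $j_0$th radial coefficient is nonnegative and supported in $1<r<c\sqrt t$, the other coefficient being zero. We get
\[
\|WU_1(t)W\|_{L^{q'}\to L^q}\gtrsim t^{\rho-1}\big\||x|^{-\rho}\big\|^2_{L^q(1<|x|<c\sqrt t)} .
\]
This gives the first two lines of \eqref{twosided}, and completes the proof of Theorem \ref{thm:decay}. \qed

\section{Strichartz estimates}\label{sec:str}

Write $u_N=U_N(t)f$ and $c_N=\|\one_{\operatorname{supp}\chi_N}(\D)f\|_{L^2}$. Then $\sum_NN^{2s}c_N^2\lesssim\|f\|_{H^s_A}^2$. In place of a square function inequality we use the following elementary form of real interpolation, in the spirit of \cite{KT}.

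\begin{lemma}\label{lem:sum}
Suppose that $\|W^{(\iota)}u_N\|_{L^{p_\iota}_tL^{q_\iota}_x}\lesssim N^{s^{(\iota)}}c_N$ for $\iota=0,1$ and all $N\ge2$. Assume $p_\iota,q_\iota\ge2$ and $s^{(0)}\ne s^{(1)}$. Let $(1/p,1/q,s,\mu_1,\mu_2)$ be the midpoint of the two sets of parameters. Then $\|W\sum_{N\ge2}u_N\|_{L^p_tL^q_x}\lesssim\|f\|_{H^s_A}$.
\end{lemma}

\begin{proof}
Work with one component, and assume $\kappa=s-s^{(0)}>0$. Put $G_\iota=\sup_NN^{s-s^{(\iota)}}|u_N|$. Then $|u_N|\le\min\{N^{-\kappa}G_0,N^\kappa G_1\}$, and therefore $\sum_N|u_N|\lesssim(G_0G_1)^{1/2}$ pointwise. Bounding the supremum by the $\ell^2$ norm and using Minkowski's inequality,
\[
\|W^{(\iota)}G_\iota\|_{L^{p_\iota}_tL^{q_\iota}_x}\lesssim\Big(\sum_NN^{2s}c_N^2\Big)^{1/2}.
\]
H\"older's inequality concludes the proof.
\end{proof}

\subsection{The full flow: sufficiency in Theorem \ref{thm:full}}

Assume \eqref{W}, $p>2$ and $\frac1p+\frac1q\le\frac12$. The function $|t|^{2/p}\delta_N(t)^{1-2/q}$ is comparable to a power of $|t|$ on each of the three intervals separated by $1/N$ and $N$. The power is nonnegative on the first interval and nonpositive on the last. Evaluating at $|t|=1/N$ and $|t|=N$ gives
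\[
\delta_N(t)^{1-2/q}\lesssim N^{2s(p,q)}|t|^{-2/p}.
\]
Now use Theorem \ref{thm:decay} with the cutoff $\chi_N^2$, and note that $W\le W_N$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality (not needed when $p=\infty$) yield
\begin{equation}\label{dyadic}
\|Wu_N\|_{L^p_tL^q_x}\lesssim N^{s(p,q)}c_N,\qquad N\ge2 .
\end{equation}

Conditions (a) and (b) imply $p>2$. They also imply that the right side of \eqref{twosided} is $O(|t|^{-2/p})$ for $N=1$. So \eqref{dyadic} holds for $N=1$ as well. This covers in particular the endpoint $p=2/(1-\rho)$, $q>2/\rho$. The case $s>s(p,q)$ follows by summation.

Let $s=s(p,q)$. In the coordinates $(1/p,1/q)$, the function $s(p,q)$ is affine on each of the two triangles with vertices
\[
(0,0),\ (\tfrac14,0),\ (0,\tfrac12)\qquad\text{and}\qquad(\tfrac14,0),\ (\tfrac12,0),\ (0,\tfrac12).
\]
Its values at these vertices are $1,\frac34,0$ and $\frac34,1,0$, so it is nonconstant on every edge. Hence each point other than a vertex is the midpoint of a short segment, inside one triangle, on which $s(p,q)$ is nonconstant.

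Condition \eqref{W} persists on this segment. Indeed, it is open when $q<\infty$, and when $q=\infty$ the segment stays on the edge $q=\infty$. So Lemma \ref{lem:sum} applies. The only vertex at which (a)--(c) allow $s=s(p,q)$ is $(p,q)=(\infty,2)$, where the estimate is the conservation of the $L^2$ norm. \qed

\subsection{The singular component: sufficiency in Theorem \ref{thm:sing}}

Let $f=P_0f$. The case $(p,q)=(\infty,2)$ is immediate, so we assume $\vartheta:=1-2/q>0$. When $r,r'\lesssim R$, Lemma \ref{lem:shell} bounds the singular kernel on the shell $\lambda$ by
\begin{equation}\label{annulus}
\lambda^2AA'\Big[\jb T^{-M}+\one_{\{T\lesssim\lambda R\}}\big(1+T\jb\lambda^{-2}\big)^{-1/2}\Big].
\end{equation}

\emph{Low frequency.} If (b) holds, we have already estimated $u_1$. The only other case is $\rho=0$ and $(p,q)=(2,\infty)$, the analogue of the spherically averaged endpoint in \cite{Tao}.

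In this case, let $v_\lambda$ be the part of $u_1$ cut off by $\eta(\xi/\lambda)$, for $\lambda\le8$. Let $g_\lambda$ be the restriction of $\mathcal F_0f$ to $\lambda/2\le\xi\le2\lambda$. Restrict $x$ and $y$ to $\Omega_R=\{R\le\jb x<2R\}$, with $R\ge1$ dyadic. By \eqref{lowsize}, \eqref{annulus} and $w_jh_j\le1$, the supremum of the weighted kernel has $L^1_t$ norm $O(\min\{(\lambda R)^{2\beta},(\lambda R)^{-1/2}\})$. The $TT^*$ argument gives
\[
\|Wv_\lambda\|_{L^2_tL^\infty(\Omega_R)}\lesssim\min\{(\lambda R)^\beta,(\lambda R)^{-1/4}\}\,\|g_\lambda\|_{L^2}.
\]
Bound the supremum over $R$ by the $\ell^2$ norm and apply Schur's test. This gives $\|Wu_1\|_{L^2_tL^\infty_x}\lesssim\|f\|_{L^2}$.

\medskip
\emph{One high frequency.} Let $N\ge2$. We only assume \eqref{W} and $\epsilon\ge0$. On the disc $r\le1/N$, the kernel is $O(N^2h_j(Nr)h_l(Nr')\jb{Nt}^{-M})$, and $\|w_jh_j(N\cdot)\|_{L^q}\lesssim N^{-\mu-2/q}$. By $TT^*$, H\"older's inequality and Young's inequality,
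\begin{equation}\label{inner}
\|Wu_N\|_{L^p_tL^q(r\le1/N)}\lesssim N^{1-\frac1p-\frac2q-\mu}c_N\le N^{s_0}c_N .
\end{equation}

On an annulus $R\le r<2R$ with $R\ge1/N$, we have $AA'\simeq(NR)^{-1}$. Interpolating \eqref{annulus} with the $L^2$ bound, the $L^{q'}\to L^q$ norm on this annulus is at most
\[
C(N/R)^\vartheta\big[\jb{Nt}^{-M\vartheta}+\one_{\{|t|\lesssim R\}}\jb{t/N}^{-\vartheta/2}\big].
\]
The bracket has $L^{p/2}_t$ norm $O(R^{2/p}\jb{R/N}^{-2\kappa})$. Here $\kappa>0$ is small if $p<\infty$, and $\kappa=0$ if $p=\infty$. By $TT^*$ and Young's inequality,
\[
\|Wu_N\|_{L^p_tL^q(R\le r<2R)}\lesssim N^{\frac12-\frac1q}\min\{1,R\}^\mu R^{-\epsilon}\jb{R/N}^{-\kappa}c_N .
\]
Sum over dyadic $R\ge1/N$, noting that $\kappa>0$ when $\epsilon=0$. Together with \eqref{inner}, we obtain
\begin{equation}\label{dyadic0}
\|Wu_N\|_{L^p_tL^q_x}\lesssim N^{s_0}c_N\cdot
\begin{cases}1,&\epsilon\notin\{0,\mu\},\\ \log N,&\epsilon\in\{0,\mu\}.\end{cases}
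\end{equation}
This proves \eqref{strsing} for $s>s_0$.

\medskip
\emph{The critical regularity $s=s_0$.} Outside (E1) and (E2) there are four cases.

1) $q<\infty$ and $\epsilon\notin\{0,\mu\}$. Under a small change of $1/q$, the exponent $s_0$ is affine and nonconstant. Apply \eqref{dyadic0} and Lemma \ref{lem:sum}.

2) $q=\infty$, $p<\infty$ and $\epsilon>\mu$. Argue in the same way, changing $1/p$.

3) $p=\infty$, $q<\infty$ and $\epsilon=\mu>0$. For $r\ge1/N$, the Cauchy--Schwarz inequality gives $r^{1/2}|u_N|\lesssim N^{1/2}c_N$. Since $\mu=\frac12-\frac1q$,
\[
\|r^\mu u_N\|_{L^q(r\ge1/N)}^q\le\sup_{r\ge1/N}(r^{1/2}|u_N|)^{q-2}\,\|u_N\|_{L^2}^2\lesssim(N^{s_0}c_N)^q .
\]
So \eqref{dyadic0} holds without the logarithm. Apply Lemma \ref{lem:sum}, changing $1/q$ and shifting $\mu_1,\mu_2$ so that $\mu=\frac12-\frac1q$ is preserved.

4) $p=q=\infty$ and $\mu<\frac12$, so that $s_0=1-\mu$. By Proposition \ref{prop:spec}, \eqref{strsing} is \emph{equivalent} to
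\[
\sup_{r>0}\ w_j(r)^2\sum_\tau\int_0^\infty|\Psi_j(\xi,r)|^2\,\omega^{2\mu-2}\,\xi\,d\xi<\infty,\qquad j=1,2 .
\]
By Lemma \ref{lem:size}, the regions $\xi\le1$ and $\xi\ge\max\{1,1/r\}$ contribute $O(1)$. For $1\le\xi\le1/r$, the function $\Psi_j$ is the sum of a term of modulus $\simeq|a_j|(\xi r)^{-\sigma_j}$ and a term $O((\xi r)^\beta)$. The latter contributes $O(1)$. The condition is therefore the boundedness, for $r\le1$, of
\[
r^{2(\mu_j-\sigma_j)}\sum_\tau\int_1^{1/r}|a_j|^2\,\xi^{2(\mu-\sigma_j)-1}d\xi .
\]
Since $\mu_j\ge\max\{\mu,\sigma_j\}$, this is automatic unless $\mu_j=\mu=\sigma_j>0$. In that case $\sigma_j<\frac12$. If $\rho=0$, then \eqref{a12} gives $|a_j|\lesssim\xi^{2\sigma_j-1}$, and the integral converges. If $\rho>0$, then $j=j_0$ and $|a_j|=1$, so it diverges. Thus the estimate fails exactly in case (E3). \qed

\subsection{Necessity of the conditions}

\emph{Conditions common to both theorems.} It suffices to use data in the range of $P_0$. By \eqref{singularity} and the continuity of $\mathcal L_t$, condition \eqref{W} is necessary.

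Let $\lambda\to0$, and choose $f$ with $\mathcal F_0f=\lambda^{-1}\eta(\xi/\lambda)$ on one branch $\tau$ and zero on the other. Then $\|f\|_{H^s_A}\simeq\|f\|_{L^2}\simeq1$. For $|t|\le\lambda^{-2}$, Lemmas \ref{lem:size} and \ref{lem:shell} show that the solution satisfies
\[
|u_j|\lesssim\lambda\,h_j(\lambda r)\jb{\lambda r}^{-2}.
\]
So for a large fixed $C$, at least half of the conserved $L^2$ mass lies in $C^{-1}\le\lambda r\le C$. H\"older's inequality gives $\|Wu(t)\|_{L^q}\gtrsim\lambda^{1-2/q}$. Therefore $\frac2p+\frac2q\le1$.

If $\rho>0$, take $\tau=\tau_0$, as in \cite[Remark 1.3]{CDYZ}. For $|t|\le c\lambda^{-2}$ and $r\le c/\lambda$ there is no cancellation in the integral, and $|u_{j_0}|\gtrsim\lambda(\lambda r)^{-\rho}$. Hence
\[
\|Wu\|_{L^p_tL^q_x}\gtrsim\lambda^{1-\rho-2/p}\,\big\||x|^{-\rho}\big\|_{L^q(1<|x|<c/\lambda)} .
\]
This forces $\frac2p+\rho\le1$. It also excludes $(\frac2p,\frac2q)=(1-\rho,\rho)$, where the last norm diverges as $\lambda\to0$.

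\medskip
\emph{The full flow.} By Lemma \ref{lem:transfer} we may work with $\Df$. From \eqref{knapp} we get
\[
t_0^{1/p}\delta_N(t_0)^{1/2-1/q}\lesssim N^s .
\]
The choices $t_0=1/N$ and $t_0=N$ give $s\ge s(p,q)$. Three endpoints remain.

For $(p,q)=(\infty,\infty)$ and $s=1$, take $\hat f=\one_{\{|\xi|\le R\}}\omega^{-2}\mathbf n$. Then $|f(0)|\gtrsim\log R$, whereas $\|f\|_{H^1}\simeq(\log R)^{1/2}$.

For $(p,q)=(4,\infty)$ and $s=3/4$, we argue as for the wave equation, where the failure is due to Fang and Wang \cite{FW}. Take
\[
\hat f=\mathbf n\sum_{N=4,4^2,\dots,4^J}N^{-3/2}\,\one_{[N,2N]\times[-\sqrt N,\sqrt N]} .
\]
Then $\|f\|_{H^{3/4}}\simeq J^{1/2}$, and $0\le\omega-\xi_1\le1$ on the support of $\hat f$. So for $|t|\le1$, the second component of the solution at $x=(-t,0)$ has real part $\gtrsim J$. Let $J\to\infty$.

For $(p,q)=(2,\infty)$, take $\hat f=\lambda^{-1}\hat g(\xi/\lambda)\mathbf n$, with $\hat g\in C_c^\infty$. As $\lambda\to0$, the function $\lambda^{-1}e^{-it/\lambda^2}u_2(t/\lambda^2,x/\lambda)$ converges locally uniformly to $e^{-it\Delta/2}g$. This rescaling preserves the $L^2_tL^\infty_x$ norm. We would obtain $\|e^{-it\Delta/2}g\|_{L^2_tL^\infty_x}\lesssim\|g\|_{L^2(\R^2)}$, which is false by a theorem of Montgomery-Smith \cite{MS}. This completes the proof of Theorem \ref{thm:full}.

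\medskip
\emph{The singular component.} Choose $j$ with $\mu_j=\mu$, and take $\tau=1$. By \eqref{hankel}, for $\xi\ge1$ and $\xi r\ge1$,
\[
\Psi_j=(\xi r)^{-1/2}\big(z_+(\xi)e^{i\xi r}+z_-(\xi)e^{-i\xi r}\big)+O((\xi r)^{-3/2}),
\]
where $z_\pm$ are symbols of order zero with $|z_\pm|\simeq1$. Define $f_N$ by $\mathcal F_0f_N=N^{-1}\eta(\xi/N)\overline{z_-}$ on this branch, and zero on the other. Then $\|f_N\|_{H^s_A}\simeq N^s$.

Let $C/N\le t\le cN$ and $|r-t|\le c/N$. The phase $t\omega-r\xi$ is then $O(c)$ on the support. The term with phase $t\omega+r\xi$ is $O(N(Nr)^{-3/2})$ after one integration by parts, and the remainder obeys the same bound. So for $C$ large and $c$ small, the $j$th radial coefficient $v_N$ of the solution satisfies
\begin{equation}\label{outgoing}
\re v_N(t,r)\gtrsim(N/t)^{1/2}.
\end{equation}
The annulus $|r-t|\le c/N$ has area $\simeq t/N$. Therefore
\[
\|We^{it\D}f_N\|_{L^p_tL^q_x}\gtrsim N^{\frac12-\frac1q}\,\big\|\min\{1,t\}^\mu t^{-\epsilon}\big\|_{L^p([C/N,cN],\,dt/t)} .
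\]
The right side is always $\gtrsim N^{s_0}$, and in case (E1) it is $\gtrsim N^{s_0}(\log N)^{1/p}$. Thus $s\ge s_0$, with strict inequality in case (E1).

In case (E2) we have $s_0=\frac12$. Let $f=\sum N^{-1/2}f_N$, the sum running over $J$ large powers of $4$. Then $\|f\|_{H_A^{1/2}}\simeq J^{1/2}$. By \eqref{outgoing}, the solution has size $\gtrsim J$ at $r=t$, for all $t\in[1,2]$. So $s=s_0$ fails.

Finally, case (E3) is contained in (E2) when $\rho\ge\frac12$, and it was settled in case 4) above when $\rho<\frac12$. This completes the proof of Theorem \ref{thm:sing}. \qed

\end{document}
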